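# The density of rational points on $\mathbb P^1$ with half points along a cubic divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count rational points of bounded Ellenberg–Satriano–Zureick-Brown height on $\mathbb P^1_{\mathbb Q}$ with half points at the roots of an arbitrary separable binary cubic form. We obtain an asymptotic formula with all logarithmic terms and a power saving, whatever the Galois action on the half points. When exactly one half point is rational, a thin set contains a positive proportion of the points.

## 1. Introduction

The conjectures of Batyrev–Manin and of Malle are now viewed as two cases of one counting problem on algebraic stacks. This viewpoint is due to Ellenberg, Satriano and Zureick-Brown [8], and Darda and Yasuda [6] refined it to predict the power of the logarithm. The first non-toric stacky curves on which it can be tested are the projective lines with three half points. We treat all of these over $\mathbb Q$.

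Let $F\in\mathbb Z[a,b]$ be a cubic form of non-zero discriminant, with $r$ irreducible factors over $\mathbb Q$. Let $\mathfrak X_F$ be $\mathbb P^1$ with a half point at each root of $F$. Up to bounded factors, the square of its anticanonical height is
$$H(t)=\operatorname{sqf}(F(a,b))\max\{|a|,|b|\},\qquad t=(a:b),\quad \gcd(a,b)=1,$$
where $\operatorname{sqf}(n)$ is the square-free part of $|n|$. We always exclude the roots of $F$, and put $N_F(T)=\#\{t\in\mathbb P^1(\mathbb Q):H(t)\le T\}$.

For $F=ab(a+b)$, Nasserden and Xiao [11] proved that $N_F(T)\asymp T^{1/2}(\log T)^3$, as did Le Boudec independently (see [8]). Our main result is the following.

**Theorem 1.1.** *For every such $F$ there are $\delta>0$ and a polynomial $P_F$ of degree $r$ such that*
$$N_F(T)=T^{1/2}P_F(\log T)+O(T^{1/2-\delta}).$$

For each rational root $t_0$, write $F=F_1F_2$ with $F_1$ linear and $F_1(t_0)=0$. Consider the set of $t$ for which $F_2(t)F_2(t_0)$ is a square, and let $\Theta$ be the union of these thin sets. Put
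$$\sigma_\infty=\operatorname{area}\{|F(a,b)|\max(|a|,|b|)\le1\},\qquad \sigma_p=\int_{\mathbb Z_p^2\setminus p\mathbb Z_p^2}p^{\lfloor v_p(F(a,b))/2\rfloor}\,da\,db .$$

**Theorem 1.2.**

1. *The points outside $\Theta$ satisfy a formula as in Theorem 1.1, with a polynomial of degree $r$ and leading coefficient*
$$c_F=\frac{\alpha_r\sigma_\infty}{2^{r+1}}\prod_p\Big(1-\frac1p\Big)^r\sigma_p,\qquad(\alpha_1,\alpha_2,\alpha_3)=\Big(3,\frac56,\frac16\Big).$$
2. *If $r\ge2$, the points of $\Theta$ satisfy such a formula with a polynomial of degree $2$.*

The product is taken in increasing order of $p$. Since $\Theta$ is empty when $r=1$, Theorem 1.1 follows. When $r=2$, the set $\Theta$ has positive density. For the curve of [11] we obtain:

**Corollary 1.3.** *If $F=ab(a+b)$, the leading coefficient of $P_F$ is*
$$\frac{\pi+2\log(1+\sqrt2)}{48}\prod_p\Big(1-\frac1p\Big)^4\Big(1+\frac4p\Big).$$

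The problem leads to the equation $\operatorname{Tr}(xy^2)=0$ in a cubic algebra. As in [9, 11], we may regard it as a plane in $x$ or as a conic in $y$. Both views give only upper bounds when the fibres carry boundedly many points, for instance when all six variables have the same size. Browning, Munshi and Wang [3] treat that box for the split algebra by the circle method, but their error term exceeds the number of solutions with primitive $y$.

We treat the critical range by identifying solutions with isotropic planes in a symplectic lattice of rank six. The equidistribution that we need is deduced from a theorem of Wieser [15], using the amplification method of Venkatesh [13]. We do not obtain a numerical value of $\delta$.

### 1.1. Organization of the paper

Section 2 contains the passage to the cubic algebra, upper bounds, and the count of $\Theta$. Section 3 counts solutions in boxes, and Section 4 proves Theorem 1.2(1). The dynamical argument is in the Appendix.

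### Notation

Implied constants may depend on $F$ and $\varepsilon$. We write $\operatorname{Nm}$ for the norm, and $\operatorname{cont}(v)$ for the largest integer dividing a lattice vector $v$. The vector is *primitive* if $\operatorname{cont}(v)=1$.

## 2. Heights on $\mathfrak X_F$

### 2.1. Translation to a cubic algebra

Let $K=K_1\times\dots\times K_r$ be the étale algebra defined by $F$, and let $n_j=[K_j:\mathbb Q]$. The conjugates of $x\in K_{\mathbb R}$ are $x_1,x_2,x_3$. An index is *rational* if it comes from a factor $\mathbb Q$. If the index $1$ is rational, we write $K=\mathbb Q\times E$ and $x=(x_1,x_E)$.

There is an isomorphism $\mathbb Q^2\to V=\ker\operatorname{Tr}$ taking $F$ to a multiple of the norm. Indeed, after a change of variables $K=\mathbb Q[\theta]$ with $F(\theta,1)=0$, and we may use $(a-b\theta)/F_a(\theta,1)$. Represent $t$ by a primitive $\xi\in V\cap\mathcal O_K$, and write
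$$(\xi)=\mathfrak x\mathfrak y^2,\qquad \mathfrak x\text{ square-free}.$$
Let $S$ be a large fixed finite set of primes. Since $\xi$ is primitive and has trace zero,
$$\text{two of its $p$-adic conjugates have valuation $<1$, and they are units if $p\notin S$.}\tag{2.1}$$
Hence $H(t)=h\operatorname{Nm}(\mathfrak x)\|\xi\|$ for a fixed norm $\|\cdot\|$ on $K_{\mathbb R}$. The factor $h$ is determined by the $S$-part of $\mathfrak x$ and by $\xi$ modulo a fixed integer.

A *solution* is a pair $(x,y)\in\mathcal O_K^2$ with $y$ primitive, $\operatorname{Nm}(xy)\ne0$, and
$$Q_x(y):=\operatorname{Tr}(xy^2)=0 .$$
It lies over the point $t$ represented by $xy^2$. A prime $p\notin S$ is *bad* for it if $p\mid xy^2$, or if $\mathfrak p^2\mid x$ for some $\mathfrak p\mid p$.

Fix integral representatives $\mathfrak c$ of the ideal classes, and a positive integer $n$ lying in every $\mathfrak c^2$. Given $t$, write $\mathfrak y\mathfrak c=(cy)$ with $c\in\mathbb N$ and $y$ primitive, and put $x=n\xi/y^2$. By (2.1), $c$ is bounded. The pair $(x,y)$ is unique up to the sign of $\xi$ and multiplication of $y$ by a unit.

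For fixed $\mathfrak c,c,h$, the pairs so obtained are exactly the solutions without bad primes in certain residue classes to a fixed modulus. On them $\xi$, $\operatorname{Nm}\mathfrak x$ and $\operatorname{Nm}_{K_j}\mathfrak y$ are constant multiples of $xy^2$, $|\operatorname{Nm}x|$ and $|\operatorname{Nm}_{K_j}y|$.

### 2.2. Upper bounds

Put $\mathcal B(x,y)=|\operatorname{Nm}(x^2y)|^{1/3}$ and
$$\mathcal B(t)=\operatorname{Nm}(\mathfrak x^2\mathfrak y)^{1/3}\asymp H(t)^{1/2}\big(|\operatorname{Nm}\xi|/\|\xi\|^3\big)^{1/6}.\tag{2.2}$$
Let $\operatorname{exc}(x,y)$ be the least common multiple of $\operatorname{cont}(xy)$ and the bad primes.

**Lemma 2.1.** *Let $T\ge2$ and $B>0$. There are $O(BT^\varepsilon)$ points with $\|\xi\|\le T$ and $\mathcal B(t)\le B$. Moreover $\sum\operatorname{exc}(x,y)\ll BT^\varepsilon$, the sum being over solutions with $|x_i|,|y_i|\le T$ and $\mathcal B(x,y)\le B$.*

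*Proof.* Restrict to dyadic ranges for the $|\xi_i|$, and to $\operatorname{Nm}\mathfrak x\asymp X$ and $\operatorname{Nm}\mathfrak y\asymp Y$.

If $Y\le X$, fix $\mathfrak y$. By (2.1), $V\cap\mathfrak y^2$ has index $\gg Y^2$ in $V\cap\mathcal O_K$. The vector $\xi$ lies in a symmetric convex set of area $\ll(XY^2)^{2/3}$. So there are $O(1+(X/Y)^{2/3})$ primitive $\xi$.

If $X\le Y$, fix $\mathfrak x$. Modulo squares of units there are $O(1)$ choices for $x$. The form $Q_x$ has determinant $\asymp X$, and its $2\times2$ minors have bounded gcd. The vector $y$ lies in a symmetric convex body of volume $\ll Y$. Applying [2, Theorem 6] in a reduced basis bounds the number of $y$ by $T^\varepsilon(1+(Y/X)^{1/3})$.

In both cases the total is $\ll T^\varepsilon(X^2Y)^{1/3}$, which proves the first claim.

For a solution over $t$, write $xy^2=\pm g\xi$ with $g\in\mathbb N$. Given $t$ and $g$ there are $O(T^\varepsilon)$ solutions, since $y\mid g\xi$. Put
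$$\varrho=\mathcal B(x,y)/\mathcal B(t)=g^2\operatorname{Nm}\mathfrak y/|\operatorname{Nm}y|.$$
Let $p\notin S$ and $v=v_p(g)$. The valuations $e_i$ of the conjugates of $y$ satisfy $\min e_i=0$ and $2e_i\le v+v_p(\xi_i)$. Thus $v_p(\varrho)\ge v$, and $v_p(\varrho)\ge1$ if $p$ is bad. Hence $v_p(\varrho)\ge v_p(\operatorname{exc})$. For $p\in S$ the same holds up to $O(1)$.

If $p\notin S$ and $p\nmid\operatorname{Nm}\xi$, then
$$v_p(\operatorname{exc})=v-\max e_i\ge\lceil v/2\rceil,\qquad v_p(\varrho)=2v-\sum e_i\ge2v_p(\operatorname{exc}).$$
Rankin's trick now gives $\sum\operatorname{exc}/\varrho\ll T^\varepsilon$ for the solutions over $t$. As $1\le B/(\varrho\,\mathcal B(t))$, the required sum is $\ll BT^\varepsilon\sum_t\mathcal B(t)^{-1}\ll BT^{2\varepsilon}$. ∎

### 2.3. The thin set

Let $\Theta_i$ be the part of $\Theta$ attached to a rational index $i$. A solution lies over $\Theta_1$ if and only if the binary form $u\mapsto\operatorname{Tr}_E(x_Eu^2)$ is isotropic. Indeed, both conditions say that $\operatorname{Nm}x_E$ is a square times the norm of an element of trace zero. In particular, $\operatorname{Nm}_E\mathfrak x$ is bounded on $\Theta_1$.

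We use the standard Tauberian theorem [4, Appendix A]. Suppose that a Dirichlet series with non-negative coefficients converges for $\Re s>1$. Suppose also that it continues with polynomial growth to a larger half-plane, with a single pole of order $k$ at $s=1$. Then its partial sums are $BP(\log B)+O(B^{1-\delta})$, with $\deg P=k-1$ and $\delta>0$.

*Proof of Theorem 1.2(2).* We follow the toric method of [1]. On the line $F_1=1$ we have $F_2=F_2(t_0)(z^2-D)$ in a suitable coordinate $z$. So $\tau\mapsto z=(\tau+D/\tau)/2$ maps $\mathbb Q^*$ two-to-one onto $\Theta_1$, apart from any $\tau$ with $\tau^2=D$.

The height becomes a product of local factors $H_v(\tau)\asymp\max(|\tau|_v,|\tau|_v^{-1})$. Each $H_p$ is invariant under an open subgroup of $\mathbb Z_p^*$, and $H_p=p^{2\lceil|v_p(\tau)|/2\rceil}$ for almost all $p$. Poisson summation on the idèles gives
$$\sum_\tau H^{-s/2}=\sum_\chi\frac1{2\pi i}\int_{(0)}L(s+z,\chi)L(s+2z,\chi^2)L(s-z,\bar\chi)L(s-2z,\bar\chi^2)g_\chi(s,z)\,dz,$$
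a finite sum over Dirichlet characters. For $|\Re s-1|,|\Re z|<1/20$, the function $g_\chi$ is holomorphic and $\ll(1+|s|)^2(1+|z|)^{-2}$. Also $g_1(1,0)>0$.

Move the contour to $\Re z=1/50$. This continues the series to $\Re s>99/100$ with polynomial growth. The only pole is at $s=1$, and comes from the residues at $z=s-1$ and $z=(s-1)/2$. Its leading term is $(-\frac16+\frac13)g_1(1,0)(s-1)^{-3}$. This proves the claim for $\Theta_1$.

If $r=3$, each $\Theta_i\cap\Theta_j$ is parametrized by Pythagorean triples, and has $cT^{1/2}+O(T^{1/4}\log T)$ points of height at most $T$. The triple intersection is empty. ∎

## 3. Counting solutions in boxes

A *box* is a pair $\mathbf X,\mathbf Y\in\mathbb R_{>0}^r\subset K_{\mathbb R}$ such that $X_iY_i^2=M$ is independent of $i$. Put
$$X=X_1X_2X_3,\qquad Y=Y_1Y_2Y_3,\qquad B=(X^2Y)^{1/3}=(MX)^{1/2}=M^2/Y .$$
Let $B,W\ge2$. Let $f$ be periodic modulo some $q\le W$, with $|f|\le1$. Let $w$ be smooth and supported on $W^{-1}\le|x_i|,|y_i|\le W$, with derivatives up to a large fixed order bounded by $W$. We study the sum over solutions
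$$N(f,w)=\sum f(x,y)\,w(x/\mathbf X,y/\mathbf Y).$$
We assume $X_i,Y_i\ge1/W$, since otherwise it is empty. We write $A\lesssim A'$ for $A\ll W^{O(1)}B^\varepsilon A'$, and $A\approx A'$ if this holds in both directions. Changing the box by factors at most $W'$ replaces $W$ by $(WW')^{O(1)}$.

The following flows preserve the equation and the point $t$, and multiply $\mathcal B(x,y)$ by $\lambda^{\rho_0}$. The last two exist for each rational index.

| flow $\rho$ | image of $(x,y)$ | $\rho_0$ |
|---|---|---|
| $\rho^{\rm lin}$ | $(\lambda x;\ y)$ | 2 |
| $\rho^{\rm quad}$ | $(x;\ \lambda y)$ | 1 |
| $\rho^{+}$ | $(\lambda^2x_1,x_E;\ y_1,\lambda y_E)$ | 2 |
| $\rho^{-}$ | $(x_1,\lambda^2x_E;\ \lambda y_1,y_E)$ | 3 |

We call $w$ *$\rho$-null* if $\int_0^\infty w(\rho_\lambda(x,y))\lambda^{\rho_0-1}d\lambda=0$ for all $(x,y)$. Our aim is to find, for each box, a flow whose null weights give a power saving. We need two lemmas.

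**Lemma 3.1.** *Let $\Lambda\subset\mathbb R^2$ be a lattice with covolume $\Delta$ and first minimum $\lambda$. Let $\phi$ be supported in $|v|\le W$, with $C^3$-norm at most $W$. The sum of $\phi$ over any coset of $\Lambda$ is*
$$\Delta^{-1}\int\phi+O\big(W^{O(1)}(1+\lambda^{-1}\min(1,\Delta/\lambda)^2)\big).$$

*Proof.* If $\Delta\le\lambda$, use Poisson summation; the dual lattice has first minimum $\lambda/\Delta$. Otherwise both the sum and the main term are $\ll W^{O(1)}(1+1/\lambda)$. ∎

**Lemma 3.2.** *Let $G_i$ be at most three integral binary quadratic forms. The indicator function of*
$$\{u\in\mathbb Z^2:\gcd(u,n)=1,\ n\mid G_i(u)\text{ for all }i\}$$
*is a sum of $O(n^\varepsilon)$ terms $\pm1_L$, where each $L$ is a lattice on which all $2G_i$ vanish modulo $n$.*

*Proof.* Let $p^k\parallel n$. Factoring $G_i$ over $\overline{\mathbb Q}_p$ shows that $p^k\mid G_i$ defines either all of $\mathbb P^1(\mathbb Q_p)$ or at most two disjoint discs. So the intersection consists of $O(1)$ disjoint discs. The primitive vectors in a disc form a set $L_p\setminus p\mathbb Z_p^2$, where $L_p=\langle e_1,p^je_2\rangle$. Since $p^k\mid G_i(e_1+sp^je_2)$ for all $s$, the form $2G_i$ vanishes modulo $p^k$ on $L_p$. Now multiply over $p\mid n$. ∎

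### 3.1. The linear case

Normalize $dx$ and $dy$ by $\mathcal O_K$, and let $d_yx=dx/dQ_x(y)$ on the plane $Q_x(y)=0$. Let $\Lambda_y$ be the lattice of integral points in this plane. Let $c_f(y)$ be the mean of $f(\cdot,y)$ on $\Lambda_y$, divided by the covolume of $\Lambda_y$ for $d_yx$.

For primitive $y$ the linear form $x\mapsto Q_x(y)$ has bounded content. So $c_f$ is bounded, and periodic to a modulus $O(q)$. Let $\mathfrak S(f)$ be the mean of $c_f\cdot1_{\rm primitive}$ on $\mathcal O_K$, and let $\mathfrak J(w)=\int w\,d_yx\,dy$.

**Proposition 3.3.** *We have*
$$N(f,w)-B\,\mathfrak S(f)\mathfrak J(w)\lesssim Y+B\max_iX_i^{-1/2}+B\max_iY_i^{-1}.$$
*If $w$ is $\rho^{\rm lin}$-null, then $\mathfrak J(w)=0$ and the last term may be omitted.*

*Proof.* Fix $y$ and apply Lemma 3.1 to the cosets of $q\Lambda_y/\mathbf X$, which has covolume $\approx Y/B$. The main term is $c_f(y)(B/Y)\int w(x,\tilde y)\,d_{\tilde y}x$, where $\tilde y=y/\mathbf Y$. It vanishes for null $w$. In general, summing it by Möbius inversion gives $B\mathfrak S\mathfrak J$ with the last error term.

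Let $\lambda$ be the first minimum of $\Lambda_y/\mathbf X$. First consider those $y$ for which a shortest vector has non-zero norm. By Lemma 2.1, the number with $\lambda\asymp\theta\le1$ is $\lesssim\theta^2B$. Their errors total
$$\lesssim Y+\sum_{\theta\text{ dyadic}}\theta B\min(1,Y/(\theta B))^2\lesssim Y.$$

For the remaining $y$, a shortest vector is $(0,x_E)$, say. Put $g=\operatorname{cont}(y_E)$, and note that there are $\lesssim Y/g^2$ such $y$. The element $x_E$ is a rational multiple of a fixed trace-zero element times $\bar y_E^2$. Therefore
$$\lambda\gtrsim Y_3^2/(g^2X_2)=X_1Y/(g^2B).$$
The range $g^2\le WX_1$ thus contributes $\lesssim Y+BX_1^{-1/2}$. Every solution has $g^2\mid x_1$, so for larger $g$ the sum over $x$ is empty. The error then has the size of the main term, which is $\lesssim B/Y$. This also totals $\lesssim BX_1^{-1/2}$. ∎

### 3.2. The quadratic case

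**Proposition 3.4.** *If $w$ is $\rho^{\rm quad}$-null, the solutions not lying over $\Theta$ contribute $\lesssim(BX)^{1/2}$ to $N(f,w)$.*

*Proof.* Fix an $x$ that occurs. Its conic has an integral quadratic parametrization $\nu$ with coefficients $(WB)^{O(1)}$. Each primitive zero is $\pm\nu(u)/c$ for two primitive $u\in\mathbb Z^2$. Here $c=\operatorname{cont}\nu(u)$ divides the determinant of the coefficient matrix of $\nu$.

Detect the value of $c$ by Möbius inversion, and apply Lemma 3.2. We obtain $\lesssim1$ lattices $L$, on each of which $2\nu/c$ is integral and $f(x,\pm\nu/c)$ is periodic modulo $2qL$. (We set $f=0$ at non-integral arguments.) Primitivity of $u$ at the remaining primes introduces the lattices $dL$.

A real linear change of $u$ turns $\nu(u)/(c\mathbf Y)$ into a parametrization with coefficients $\lesssim1$ and size $\approx|u|^2$. In these coordinates the weight has integral zero. If $\lambda$ is the first minimum of $L$, Lemma 3.1 bounds the contribution by $\lesssim\sum_{d\lesssim1/\lambda}(d\lambda)^{-1}\lesssim1/\lambda$.

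A shortest vector of $L$ yields a primitive zero $y'$ with $|y'/\mathbf Y|\lesssim\lambda^2$. It has non-zero norm, because we have omitted $\Theta$. By Lemma 2.1, the number of $x$ with $\lambda\asymp\theta$ is $\lesssim\min(X,\theta^2B)\le\theta(BX)^{1/2}$. Summing dyadically finishes the proof. ∎

### 3.3. The lopsided cases

In this subsection the index $1$ is rational.

**Proposition 3.5.** *Suppose that $X_1\ge X_2,X_3$ and that $w$ is $\rho^+$-null. The solutions not lying over $\Theta_1$ contribute $\lesssim B(\max(X_2,X_3)/X_1)^{1/2}$.*

*Proof.* Fix $x_E$ and $y_1$, in $\lesssim A:=X_2X_3Y_1=B(X_2X_3)^{1/2}/X_1$ ways. The form $G(u)=\operatorname{Tr}_E(x_Eu^2)$ is anisotropic. We sum over $y_E$ coprime to $y_1$ with $y_1^2\mid G(y_E)$; this determines $x_1$.

Lemma 3.2 gives $\lesssim1$ lattices $L$, and $f$ is periodic modulo $2qL$. The weight has integral zero in $y_E$. So $L$ contributes $\lesssim1+1/\lambda$, where $\lambda=|v/\mathbf Y_E|$ for a shortest vector $v\in L$.

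If $\operatorname{Nm}v\ne0$, then $(-4G(v)/y_1^2,x_E;\,y_1,2v)$ is a solution, apart from primitivity, with $\mathcal B\lesssim\lambda^2B$. Apply Lemma 2.1 and sum over the content. There are $\lesssim\min(A,\theta^2B)$ cases with $\lambda\asymp\theta$, so the total is $\lesssim(AB)^{1/2}$.

Otherwise $E=\mathbb Q^2$ and $v=(v_2,0)$, say. Then $y_1^2\mid2x_2v_2^2$, so $1/\lambda\lesssim\gcd(y_1,2x_2)Y_2/Y_1$. This sums to $\lesssim X_2X_3Y_2=B(X_3/X_1)^{1/2}$. ∎

**Proposition 3.6.** *Suppose that $X_1=1$, $X_2=X_3$ and $X\ge B$. If $w$ is $\rho^-$-null, then $N(f,w)\lesssim B^{3/4}$.*

*Proof.* Here $X_2\ge Y_2^2$, $Y_1=X_2^{1/2}Y_2$ and $B=X_2Y_1$. Fix $x_1$ and $y_E$, in $\lesssim Y_2^2$ ways. In a basis of $\mathcal O_E$ the equation reads
$$Ax'+A'x''=-x_1y_1^2,\qquad |A'|\le|A|\approx Y_2^2.$$
Since $\operatorname{cont}(y_E)^2\mid x_1$, we have $g=\gcd(A,A')\lesssim1$. Fix $x',x''$ modulo $q$, and write $y_1=y_0+qgj$ with $y_0$ fixed. This determines $f$ and the primitivity of $y$.

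If there are solutions, then $x''=x_0''+qs$ with $s\equiv P(j)\pmod{A/g}$. Here $P$ is quadratic, with leading coefficient a unit times $x_1qg$. Apply Poisson summation in $s$.

The zero frequency is $\approx X_2/Y_2^2$ times a smooth sum over $j$ with integral zero, so it is $\lesssim X_2/Y_2^2$. A frequency $h\ne0$ has amplitude $\lesssim(X_2/Y_2^2)(Y_2^2/(|h|X_2))^2$. It carries a quadratic Weyl sum in $j$ of length $\lesssim Y_1$, with denominator $n$ satisfying $Y_2^2/|h|\lesssim n\lesssim Y_2^2$. Weyl's inequality bounds that sum by $\lesssim|h|^{1/2}Y_1/Y_2$. Altogether $N(f,w)\lesssim BX_2^{-1/2}\le B^{3/4}$. ∎

### 3.4. The balanced case

**Proposition 3.7.** *Let $0<\kappa\le1/3$. There is $\delta>0$ such that, if $X=B$ and $B^\kappa\le X_1\le X_2=X_3$, then*
$$N(f,w)-B\,\mathfrak S(f)\mathfrak J(w)\lesssim B^{1-\delta}.$$

In this subsection $x$ runs over the lattice $\mathcal N\supset\mathcal O_K$ of all $x$ for which $Q_x$ is integer-valued, and $dx$ is normalized by $\mathcal N$. The condition $x\in\mathcal O_K$ can be included in $f$. The earlier results still apply, because a fixed multiple of $\mathcal N$ lies in $\mathcal O_K$.

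Identify $\mathcal O_K$ with $\mathbb Z^3$. Pair the space $\mathrm{Sym}$ of real symmetric matrices with quadratic forms by $\langle yy^T,Q\rangle=Q(y)$. Let $U\subset\mathrm{Sym}$ be the annihilator of all the $Q_x$. In the coordinates $y_1,y_2,y_3$ it consists of the matrices with zero diagonal. We have $\mathrm{Sym}_{\mathbb Z}/U_{\mathbb Z}=\mathcal N^*$.

Let $G=\mathrm{Sp}_6(\mathbb R)$ act on pairs $(k,m)\in\mathbb R^3\oplus\mathbb R^3$, and let $\Gamma=\mathrm{Sp}_6(\mathbb Z)$. Put
$$\mathsf n(\alpha)(k,m)=(k+\alpha m,m),\qquad\mathsf d(A)(k,m)=(Ak,A^{-T}m).$$
Let $R$ be multiplication by $\mathbf X^{1/2}$, so that $Y_i=R_jR_k$.

Call a function $\Phi$ on $G/\Gamma(q)$, with $q\le W$, *admissible* if two conditions hold. Its derivatives up to a large fixed order are at most $W$, and it is constant on the lattices with first minimum below $1/W$. We write $\int\Phi$ for its mean. The next result is proved in the Appendix.

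**Proposition 3.8.** *Under the hypotheses of Proposition 3.7, there is $\delta>0$ with the following property. For admissible $\Phi$, the mean of $\Phi(\mathsf d(R)\mathsf n(\alpha))$ over $\alpha\in U/qU_{\mathbb Z}$ differs from $\int\Phi$ by $\lesssim B^{-\delta}$.*

Let $\mathcal C$ be the cone of non-zero bivectors $\Pi=(k,m)\wedge(k',m')$ with $k\cdot m'=k'\cdot m$. Suppose that $y=m\times m'\ne0$. Then $k=\beta m$ and $k'=\beta m'$ for a unique $\beta\in\mathrm{Sym}/\mathbb Ryy^T$. Put
$$x=\beta\times yy^T\in\mathcal N_{\mathbb R},$$
the cross product being taken in $\mathrm{Sym}/U=\mathcal N^*_{\mathbb R}$. Then $Q_x(y)=0$. The group $\mathsf n(U)$ fixes $(x,y)$, and $\mathsf d(R)$ sends it to $(x/\mathbf X,y/\mathbf Y)$.

Let $\alpha(\Pi)$ be the $U$-component of $\beta$ in the decomposition $U\oplus\mathbb Ryy^T\oplus(\text{orthogonal complement})$. Then $(x,y,\alpha)$ are coordinates on this part of $\mathcal C$. If $d_y\beta$ is the quotient of $d\beta$ by the generator $yy^T$, the $G$-invariant measure on $\mathcal C$ is $dy\,d_y\beta=dy\,d_yx\,d\alpha$.

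For primitive $y$, let $e(y)$ be the content of $yy^T$ in $\mathcal N^*$. It divides a fixed integer $e_0$.

**Lemma 3.9.** *Consider the $\mathsf n(U_{\mathbb Z})$-orbits of integral $\Pi\in\mathcal C$.*

1. *Over a primitive $y$, the invariant $x$ ranges over $e(y)\Lambda_y$, taking each value $e(y)$ times.*
2. *There are $\lesssim BD^{-1/2}$ orbits with $\operatorname{cont}(y)>D$ and $(x/\mathbf X,y/\mathbf Y)\in\operatorname{supp}w$.*

*Proof.* Write $y=gy_0$ with $y_0$ primitive. Let $\mathcal M=\langle m,m'\rangle$ have elementary divisors $g_1\mid g_2$ in $y_0^\perp\cap\mathbb Z^3$, so that $g=g_1g_2$. Let $\Lambda(\mathcal M)$ be the set of $x$ for which $Q_x$ lies in the ideal generated over $\mathbb Z$ by the linear forms in $\mathcal M$.

The integral $\Pi$ over $\mathcal M$ correspond to the lattice $\{\beta:\beta\mathcal M\subset\mathbb Z^3\}$. This is dual to the quadratic part of that ideal. In a basis adapted to $\mathcal M$, its covolume for $d_y\beta$ is $g^2/(g_1^3g_2^2)=1/g_1$.

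Let $e$ be the order of the torsion in its quotient by $U_{\mathbb Z}$. The free quotient has covolume $e/g_1$, and its dual is $\Lambda(\mathcal M)$. The cross product maps a plane lattice of covolume $c$ onto $c$ times its dual. So $x$ takes each value in
$$(e/g_1)\Lambda(\mathcal M)=e\Lambda(\mathcal M'),\qquad\mathcal M'=\mathcal M/g_1,$$
exactly $e$ times. The case $g=1$ gives (1).

For (2), count along each ray of $\Lambda(\mathcal M')$. The orbits over $\mathcal M$ are at most as numerous as the $x\in\Lambda(\mathcal M')$ with $\operatorname{Nm}x\ne0$ and $|x_i|\le WX_i$. Each such $(x,y_0)$ is a solution with $\mathcal B\lesssim B/g$.

Given this solution, the index of $\mathcal M'$ divides the discriminant of $Q_x$, because $Q_x$ factors modulo that index. Also $\mathcal M'$ has cyclic quotient and contains $\nabla Q_x(y_0)$. So there are $\lesssim\operatorname{cont}(xy_0)\le\operatorname{exc}(x,y_0)$ choices for $\mathcal M'$. By Lemma 2.1 the total is $\lesssim\sum_{g_1}B/\max(D,g_1^2)\ll BD^{-1/2}$. ∎

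*Proof of Proposition 3.7.* We first count with a cut-off in the cusp, and then show that the cut-off loses nothing.

*Step 1.* Let $D$ be a small power of $B$. Choose $\chi:G/\Gamma\to[0,1]$ with bounded derivatives. We take it equal to $0$ when the first minimum is below $D^{-2}$, and to $1$ when it exceeds $2D^{-2}$. Fix a smooth compactly supported $b\ge0$ on $U$ with integral $1$.

We may assume that $e_0\mid q$ and that $e(y)=e$ is constant on the support of $f$. Put $\phi(\Pi)=w(x/e,y)b(\alpha(\Pi))$. For $d$ coprime to $q$, put
$$\Phi_d(g)=\frac1e\sum_{\substack{\Pi\text{ primitive integral}\\ d\mid y,\ \gcd(y,q)=1}}f(x/e,y)\,\phi(g\Pi).$$
When $\gcd(y,q)=1$, the class of $x$ modulo $eq$ depends only on $\Pi$ modulo $eq$. So $\Phi_d$ is a function on $G/\Gamma(deq)$.

The map $\alpha\mapsto R\alpha R^T$ has determinant $B$ on $U$. Unfolding therefore gives
$$B\int_{U/U_{\mathbb Z}}(\chi\Phi_d)(\mathsf d(R)\mathsf n(\alpha))\,d\alpha=\frac1e\sum_{\Pi\bmod U_{\mathbb Z}}\chi_\Pi\,f(x/e,y)\,w\Big(\frac{x}{e\mathbf X},\frac y{\mathbf Y}\Big),$$
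with the same conditions on $\Pi$. The numbers $\chi_\Pi\in[0,1]$ do not depend on $f,w,d$. For a solution $(x,y)$, let $\chi(x,y)$ be their mean over the $e$ orbits with invariants $(ex,y)$. Let $N_\chi(f,w)$ be $N(f,w)$ with this extra weight.

Multiply the last identity by $\mu(d)$ and sum over $d\le D$. By Lemma 3.9, the right side becomes $N_\chi(f,w)$, with error $\lesssim BD^{-1/2}$.

The stabilizer of a point of $\mathcal C$ is an extension of $\mathrm{SL}_2\times\mathrm{SL}_2$ by a unipotent group. It has Tamagawa number one, as does $\mathrm{Sp}_6$. So Weil's mean value formula [14] expresses $\int\Phi_d$ as the integral of the summand over the adelic points of $\mathcal C$, with measure $dy\,d_y\beta$. The condition $p\mid y$ has $p$-adic measure $O(p^{-2})$. Hence
$$\sum_{d\le D,\ (d,q)=1}\mu(d)\int\Phi_d-e^{-2}\mathfrak S(f)\cdot e^2\mathfrak J(w)\lesssim D^{-1/2}.$$
Here we used Lemma 3.9(1) and the fact that $\Lambda_y$ has covolume $1/e$.

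The same unfolding, with reduction theory for $\mathrm{SL}_2\times\mathrm{SL}_2$, gives $\int(1-\chi)|\Phi_d|\lesssim D^{-2}$. Finally, Proposition 3.8 applies to $\chi\Phi_d$ with $(WD)^{O(1)}$ in place of $W$. Choosing $D$ small enough, we obtain $\delta_1>0$ such that, for all $f$ and $w$,
$$N_\chi(f,w)-B\,\mathfrak S(f)\mathfrak J(w)\lesssim B^{1-\delta_1}.$$
Let a star denote restriction to primitive $x$. Möbius inversion, truncated by Lemma 2.1, gives $\delta_2>0$ with
$$N^*_\chi(f,w)-B\,\mathfrak S^*(f)\mathfrak J(w)\lesssim B^{1-\delta_2},\qquad\mathfrak S^*(f)=\sum_d\mu(d)\mathfrak S(f1_{d\mid x}).\tag{3.1}$$
In particular $\mathfrak S^*(1)=\mathfrak S(1)/\zeta(2)$.

*Step 2.* Let $\mathcal D$ be the sum of $1-\chi(x,y)$ over solutions with $x$ primitive and $W^{-1}\le|x_i|/X_i,\,|y_i|/Y_i\le W$. Write $w_\lambda(x,y)=w(x/\lambda,y)$. Choose $w\ge0$ such that $w_\lambda\ge1$ on this region for $1/2\le\lambda\le1$.

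Let $J\ge2$ be an integer. Then
$$N(1,w_J)=\sum_{d\ge1}N^*(1,w_{J/d})\ge\sum_{d\le J^2}N_\chi^*(1,w_{J/d})+J\mathcal D,$$
the last term coming from $J\le d\le2J$. Evaluate the left side by Proposition 3.3 for the box $(J\mathbf X,\mathbf Y)$, noting that $Y=B$. Evaluate the sum on the right by (3.1). The main terms $J^2B\,\mathfrak S(1)\mathfrak J(w)$ cancel, leaving
$$J\mathcal D\lesssim B+J^{O(1)}B\,(B^{-\delta_2}+B^{-\kappa/2}).$$
Taking $J$ to be a small power of $B$ gives a power saving for $\mathcal D$. So (3.1) holds without $\chi$, with a smaller exponent.

Finally, $N(f,w)=\sum_dN^*(f(d\,\cdot,\cdot),w_{1/d})$ and $\mathfrak S(f)=\sum_dd^{-2}\mathfrak S^*(f(d\,\cdot,\cdot))$. Truncating by Lemma 2.1 completes the proof. ∎

## 4. Counting rational points on $\mathfrak X_F$

In this section we prove Theorem 1.2(1). Put
$$\mathbf h(t)=\big(\tfrac12\log H(t),\ \log\operatorname{Nm}_{K_1}\mathfrak y,\dots,\log\operatorname{Nm}_{K_r}\mathfrak y\big).$$
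For smooth $\psi$ supported in the unit ball of $\mathbb R^{r+1}$, and $u=(u_0,\dots,u_r)$, define
$$n_\psi(u)=e^{-u_0}\sum_{t\notin\Theta}\psi(\mathbf h(t)-u).$$
This vanishes unless $u_0\ge-1$ and $|u|\ll2+u_0$. When $\mathbf h$ is written in terms of $(x,y)$, each flow translates it by $\log\lambda$ times a fixed vector. We call this vector $\rho$; its first coordinate is $\rho_0$.

### 4.1. The height zeta function

**Proposition 4.1.** *There are $\delta>0$ and $k$ with the following property. For each $u$, one of the flows satisfies $\partial_\rho n_\psi(u')\ll\|\psi\|_{C^k}e^{-\delta u_0}$ for all $\psi$ and all $|u'-u|\le10$.*

*Proof.* Take the box with $B=e^{u_0}$ and with $Y_i=e^{u_j/n_j}$ for the indices $i$ belonging to $K_j$. Let $\eta>0$ be small. We make three modifications to $Bn_\psi(u')$:

- smoothly discard the points with $|\operatorname{Nm}\xi|<B^{-\eta}\|\xi\|^3$;
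- replace $\|\cdot\|$ by a smooth homogeneous function within a factor $1+B^{-\eta}$;
- pass to solutions as in §2.1, and remove the bad primes by Möbius inversion truncated at $B^\eta$.

In the third step we insert a smooth partition of unity for the action of units on $y$, invariant under $\mathbb R_{>0}^r$. By (2.2) and Lemma 2.1, the total error is $O(B^{1-\eta/6+\varepsilon})$.

There remain $O(B^\eta)$ sums $N(f,w)$ with $W=B^{O(\eta)}$, from which the solutions over $\Theta$ are omitted. If $X_2X_3$ exceeds a fixed power of $B$, no point of $\Theta_1$ survives the first step, by §2.3. We may then drop the condition $t\notin\Theta_1$ before sieving, and similarly for the other indices.

We have $\partial_\rho n_\psi=n_{\psi'}$ with $\psi'=-(\partial_\rho+\rho_0)\psi$. The weights arising from $\psi'$ are $\rho$-null. Choose $\kappa_1$, then $\kappa_2$, then $\eta$ sufficiently small, and use the first of the following cases that applies.

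1. If $X\le B^{1-\kappa_2}$, use $\rho^{\rm quad}$ and Proposition 3.4.
2. If one $X_i$ exceeds both others by a factor $B^{\kappa_2}$, then $i$ is rational and $X_i\ge B^{1/4}$. Only $\Theta_i$ need be omitted. Use $\rho^+$ and Proposition 3.5.

In the remaining cases we may label the indices so that $X_1\le X_2=X_3$ and $X\ge B$, up to factors $B^{O(\kappa_2)}$, with the index $1$ rational if $r>1$. No part of $\Theta$ need be omitted.

3. If $X_1\le B^{\kappa_1}$, change the box by factors $B^{O(\kappa_1)}$. Use $\rho^-$ and Proposition 3.6.
4. If $X\ge B^{1+\kappa_2}$, then $Y\le B^{1-2\kappa_2}$. Use $\rho^{\rm lin}$ and Proposition 3.3.
5. Otherwise, change the box by factors $B^{O(\kappa_2)}$. Use $\rho^{\rm lin}$ and Proposition 3.7 with $\kappa=\kappa_1/2$.

Each case saves a power of $B$. ∎

Put $Z(s)=\sum_{t\notin\Theta}H(t)^{-s/2}$ and $\tilde\psi(s)=\int\psi(v)e^{sv_0}dv$. For $\Re s>1$ we have
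$$Z(s)\tilde\psi(s)=\int n_\psi(u)e^{(1-s)u_0}du.\tag{4.1}$$
Replace $n_\psi$ by $(\prod_\rho\partial_\rho)n_\psi$, the product being over all the flows. This multiplies the left side by $\prod_\rho\rho_0(s-1)$. The derivatives commute, so by Proposition 4.1 the new integral converges for $\Re s>1-\delta$.

Thus $Z$ continues to this half-plane, with at most one pole, at $s=1$. Taking $\psi(v)=\psi_0(v)e^{-sv_0}$ with $\int\psi_0=1$ shows that it has polynomial growth. It remains to find the leading term of the pole.

### 4.2. The leading constant

Proposition 4.1 gives $n_\psi(u)=n_\psi(u-\rho)+O(e^{-\delta u_0})$ for a suitable $\rho$. Since $\rho_0\ge1$, iteration shows that $n_\psi$ is bounded.

Write $u=u_0(1,z)$. The conditions $X_i,Y_i\ge1$ define the polytope
$$\Delta=\{z\in\mathbb R^r:\ 0\le4z_j\le n_j(1+z_1+\dots+z_r)\},$$
whose volume is $\alpha_r$. For $z\notin\Delta$, the reductions in the last proof show that $n_\psi(u)\to0$ as $u_0\to\infty$. We claim that for almost all $z\in\Delta$,
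$$n_\psi(u)\to c\,\tilde\psi(1),\qquad c=\frac{\sigma_\infty}2\prod_p\Big(1-\frac1p\Big)^r\sigma_p.\tag{4.2}$$

First let the $z_j$ be positive and small. Let $m^2$ be the largest square dividing $F(a,b)$. For fixed $m$, the region $H\le B^2$ has area $\sigma_\infty Bm$. Fixing $m$ and $\mathfrak y$, and truncating as before, leaves congruences on $(a,b)$ to moduli bounded by a small power of $B$. Counting lattice points gives
$$n_\psi(u)=\frac{\sigma_\infty}2\int m\int_{\mathbb R}\psi\big(v_0,(\log\operatorname{Nm}_{K_j}\mathfrak y-u_j)_j\big)e^{v_0}\,dv_0\,d\mu+o(1),$$
where $\mu$ is Haar measure on $\widehat{\mathbb Z}^2$ restricted to primitive vectors.

The integral $\int m\prod_j(\operatorname{Nm}_{K_j}\mathfrak y)^{-s_j}d\mu$ is an Euler product whose factor at $s=0$ is $\sigma_p$. It equals $\prod_j\zeta_{K_j}(1+s_j)$ times a product converging absolutely for $\Re s_j>-1/4$. Mellin inversion gives (4.2) for these $z$.

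The main terms $\mathfrak S(f)\mathfrak J(w)$ produced by our reductions do not depend on $z$. Hence (4.2) holds whenever Proposition 3.3 or 3.7 gives an asymptotic formula. This covers all interior $z$ with $X>B$.

For interior $z$ with $X<B$, first move backwards along a flow $\rho^+$, if necessary, until the two largest $X_i$ agree up to a very small power of $B$. Then move backwards along $\rho^{\rm quad}$ until the same is true of $X$ and $B$. All $X_i$ remain above a fixed power of the original $B$. By Propositions 3.5 and 3.4, $n_\psi$ changes by $o(1)$. Proposition 3.7 applies at the endpoint, which proves (4.2).

Dominated convergence in (4.1) now gives $Z(s)\sim c\,\alpha_r\,r!\,(s-1)^{-r-1}$. The Tauberian theorem, with $B=T^{1/2}$, proves Theorem 1.2(1). ∎

For $F=ab(a+b)$ one finds $\sigma_p=(1-1/p)(1+4/p)$ and
$$\sigma_\infty=2\int_{-1}^1|t(1+t)|^{-1/2}dt=2\pi+4\log(1+\sqrt2).$$
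This gives Corollary 1.3.

## Appendix: Equidistribution of an expanding torus

We prove Proposition 3.8 using two external results. The *height* of a rational subspace is the covolume of its integral points.

**Theorem A** (Wieser). *Let $H_*<G$ be connected and semisimple without compact factors, and let $\Omega\subset G$ be compact. There are $\delta>0$ and a Sobolev norm $\mathcal S$ with the following property. Let $g\in\Omega$ be such that $H_*g\Gamma$ is periodic. Suppose that every proper rational subalgebra of $\mathfrak{sp}_6$ containing $\operatorname{Ad}(g^{-1})\operatorname{Lie}H_*$ has height at least $V$. Then the mean of $\Phi\in C_c^\infty(G/\Gamma)$ over the orbit is $\int\Phi+O(V^{-\delta}\mathcal S(\Phi))$.*

This is [15, Theorem 1.2], which extends [7] to groups with infinite centralizer. We have measured the intermediate orbits by height rather than volume. For the polynomial comparison between the two, see [15], and also [7, §17] and [10]. For admissible $\Phi$ of compact support, $\mathcal S(\Phi)\lesssim1$.

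**Theorem B** (Oh [12]). *In a unitary representation of $\mathrm{Sp}_6(\mathbb Q_p)$ without invariant vectors, any $\mathrm{Sp}_6(\mathbb Z_p)$-fixed unit vectors satisfy $\langle\mathsf d(p^j)v,v'\rangle\ll p^{-j(3-\varepsilon)}$. For unitary representations of $G$ without invariant vectors, matrix coefficients of smooth vectors decay at a uniform polynomial rate.*

Subtracting a constant, we assume that $\int\Phi=0$. We may also assume that $W\le B$.

### A.1. From the torus to lines

Denote the off-diagonal entries of $\alpha\in U$ by $\alpha_i=\alpha_{jk}$. Fix a small ball $\mathcal U\subset U$ around an invertible matrix $\alpha_*$. Let $D=B^\eta$ with $\eta$ small, and put $\ell=B^{1/2}D$. Let $\mathcal A$ be the set of primitive $\alpha\in U_{\mathbb Z}$ with $R\alpha R^T\in\ell\,\mathcal U$. Then
$$|\alpha_i|\asymp R_iD,\qquad\#\mathcal A\asymp B^{1/2}D^3,\qquad N_\alpha:=|\det\alpha|\asymp\ell D^2.$$

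Let $c_n$, for $n\in U_{\mathbb Z}^*$, be the Fourier coefficients of $\Phi(\mathsf d(R)\mathsf n(\cdot))$ on $U/qU_{\mathbb Z}$. We must bound $c_0$. With $\theta(n)=\max|n_i|/Y_i$, we have $\sum|c_n|^2(1+\theta(n))^4\lesssim1$. Moreover
$$I(\alpha):=\frac1q\int_0^q\Phi(\mathsf d(R)\mathsf n(s\alpha))\,ds=\sum_{n\cdot\alpha=0}c_n .$$

Let $P(n)$ be the proportion of $\mathcal A$ orthogonal to $n$. For primitive $n$, the lattice $n^\perp$ has covolume $\asymp\theta=\theta(n)$ after its coordinates are divided by the $R_i$. So it has $O(1+D^2/\theta)$ primitive vectors of length $O(D)$. Thus $P(n)\ll(1+1/\theta)B^{-1/2}D^{-1}$.

If $P(n)\ne0$, then $(n_2,n_3)\ne0$, so $\theta\gg1/Y_2$. Since $Y_1\ge Y_2=Y_3$, there are $O(\theta^3B)$ such $n$ in each dyadic range. Including multiples of primitive vectors, we get
$$\sum_{n\ne0}P(n)^2(1+\theta(n))^{-4}\lesssim D^{-2}.$$
By Cauchy's inequality, $c_0$ differs from the mean of $I(\alpha)$ over $\mathcal A$ by $\lesssim1/D$.

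### A.2. Closed orbits of $\mathrm{SL}_2$

For invertible $\alpha$, define $\iota_\alpha:\mathrm{SL}_2\to\mathrm{Sp}_6$ by
$$\iota_\alpha\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}aI&b\alpha\\c\alpha^{-1}&dI\end{pmatrix}.$$
Put $\iota_*=\iota_{\alpha_*}$ and $H_*=\iota_*(\mathrm{SL}_2(\mathbb R))$. For $\alpha\in\mathcal A$, write $R\alpha R^T=\ell A\alpha_*A^T$ with $A$ near the identity. Then $g_\alpha=\mathsf d(\ell^{-1/2}A^{-1}R)$ conjugates $\iota_\alpha$ to $\iota_*$, so $H_*g_\alpha\Gamma$ is periodic.

**Lemma A.1.** *There is $\delta_0>0$, independent of $\eta$, such that the following holds outside a proportion $O(B^{-\delta_0})$ of $\mathcal A$. For every $W$ and every admissible $\Phi'$ of level $q'$, the mean of $\Phi'$ over $H_*g_\alpha\Gamma(q')$ differs from $\int\Phi'$ by $\lesssim B^{-\delta_0}$.*

*Proof.* Put $Z=B^{\kappa/200}$. Call $\alpha$ *exceptional* if some non-scalar $\varphi\in M_6(\mathbb Z)$ commutes with the image of $\iota_\alpha$ and has $\|g_\alpha\varphi g_\alpha^{-1}\|\le Z$. Such a $\varphi$ is $\operatorname{diag}(\varphi_1,\varphi_2^T)$, with
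$$\varphi_1\alpha=\alpha\varphi_2^T,\qquad\|R\varphi_jR^{-1}\|\ll Z.\tag{A.1}$$

*Exceptional $\alpha$ are rare.* Suppose first that $R_2\le Z^2R_1$. Then there are $O(Z^{54})$ choices of $\varphi$. If the equation in (A.1) holds on all of $U$, testing it on the three elementary off-diagonal matrices shows that $\varphi$ is scalar. So each non-scalar $\varphi$ accounts for a proportion $O(1/R_1)$ of $\mathcal A$.

Suppose instead that $R_2>Z^2R_1$. Then $K=\mathbb Q\times E$, and in block form
$$\varphi_j=\begin{pmatrix}a_j&v_j^T\\0&A_j\end{pmatrix},\quad a_j,A_j\ll Z,\qquad\alpha=\begin{pmatrix}0&b^T\\b&nJ\end{pmatrix}.$$
Here $J$ is a fixed non-singular integral matrix, and $|n|\asymp R_1D$. By (A.1),
$$(A_1-a_2)b=nJv_2,\qquad(A_2-a_1)b=nJv_1,\qquad A_1J=JA_2^T.$$
If $A_1=a_2$ and $A_2=a_1$, then $\varphi$ is scalar. Otherwise $Cb\equiv0\pmod n$ for some non-zero integral matrix $C\ll Z$. This holds for a proportion $O(Z^5/R_1)$ of $\mathcal A$.

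In both cases the exceptional proportion is $O(B^{-\kappa/5})$.

*The other orbits equidistribute at level one.* Let $\alpha$ be non-exceptional. Suppose that $H_*$ preserves a proper non-zero rational subspace of covolume $V$ in $g_\alpha\mathbb Z^6$. Passing to its symplectic complement if necessary, we may assume that it has dimension two. Its bivector defines a non-scalar commuting endomorphism of size $O(V)$, so $V\gg Z$. By non-divergence [5], the orbit therefore meets a fixed compact set. Choose the base point there; this does not affect the sizes of commuting endomorphisms.

Let $\mathfrak s$ be a subalgebra as in Theorem A, of height $V$. The unital associative algebra generated by $\mathfrak s$ has height $V^{O(1)}$, as do its radical and its commutant. There are three possibilities.

- The radical is non-zero. Its image is then a proper invariant subspace of height $V^{O(1)}$.
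- The algebra is semisimple and is not $M_6$. Its commutant then contains a non-scalar element.
- The action of $\mathfrak s$ is absolutely irreducible. The only proper irreducible subalgebras of $\mathfrak{sp}_6(\mathbb C)$ are the principal $\mathfrak{sl}_2$ and $\mathfrak{sl}_2\oplus\mathfrak{so}_3$. Since $H_*$ acts as three standard representations, we are in the second case, and $H_*$ is the first factor. The ideal $\mathfrak{so}_3$ commutes with it. This ideal is an eigenspace of the trace form relative to the Killing form, so it is rational of height $V^{O(1)}$.

In each case we find a non-scalar commuting endomorphism of size $V^{O(1)}$. So $V\gg Z^c$ for some $c>0$, and Theorem A proves the lemma at level one.

*Higher level.* Suppose that $\int\Phi'=0$. Let $\Phi'_T$ be the average of $\Phi'$ along a unipotent segment of length $T$ in $H_*$. The square of the orbit mean of $\Phi'$ is at most the orbit mean of the level-one function $\sum_{\gamma\in\Gamma/\Gamma(q')}|\Phi'_T(\,\cdot\,\gamma)|^2$. By the level-one case and Theorem B, this is $\lesssim T^{-c}+T^{O(1)}Z^{-c}$ for some $c>0$. Take $T$ to be a small power of $Z$. ∎

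### A.3. Amplification

Fix a non-exceptional $\alpha$. The line defining $I(\alpha)$ is a horocycle of length $\approx\ell$ in an orbit of volume $\approx\ell D^2$. It is slightly too short to equidistribute there, so we amplify as in [13].

Write $\mathsf a(t)=\operatorname{diag}(t,t^{-1})$, and let $\mathsf u(s)$ be the upper unipotent matrix. Let $\Delta_\alpha\subset\mathrm{SL}_2(\mathbb Z)$ consist of the matrices congruent to $1$ modulo $q$ whose lower left entry is divisible by $qN_\alpha$. The function
$$\phi(h)=\Phi(\mathsf d(A)\iota_*(h)g_\alpha)$$
is right $\Delta_\alpha$-invariant. Let $\nu_t(\phi)$ be the mean of $\phi(\mathsf a(t)\mathsf u(s))$ over $0\le s\le q$. Then $I(\alpha)=\nu_t(\phi)$ with $t=\ell^{1/2}$.

Put $L=D^4$. Let $p$ run over the primes in $[L,2L]$ not dividing $qN_\alpha$. Let $\gamma$ run over the $p^2+p$ cosets in $\Delta_\alpha\mathsf a(p)\Delta_\alpha/\Delta_\alpha$. Define $\Psi(h)$ to be the mean of $\phi(\mathsf a(L/p)h\gamma)$ over all pairs $(p,\gamma)$.

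Among the cosets are those of $\mathsf a(p)\mathsf u(qj/p^2)$ for $j$ modulo $p^2$, and
$$\mathsf a(t/p)\mathsf u(s)\,\mathsf a(p)\mathsf u(qj/p^2)=\mathsf a(t)\mathsf u\big((s+qj)/p^2\big).$$
Hence
$$I(\alpha)-\nu_{t/L}(\Psi)\lesssim1/L.\tag{A.2}$$

Expand the mean square of $\Psi$ on $\mathrm{SL}_2(\mathbb R)/\Delta_\alpha$. The term indexed by $(p,\gamma)$ and $(p',\gamma')$ is an orbit mean at level $q(pp')^2$. By Lemma A.1, it equals the corresponding mean over $G/\Gamma(q(pp')^2)$, with error $\lesssim L^{O(1)}B^{-\delta_0}$.

By strong approximation, the latter mean is an adelic matrix coefficient at $\iota_\alpha(\gamma^{-1}\gamma')$. The two vectors are spherical at $p$, and the representation on functions of mean zero has no $\mathrm{Sp}_6(\mathbb Q_p)$-invariant vector.

If the two pairs are distinct, then $\gamma^{-1}\gamma'\notin\mathrm{SL}_2(\mathbb Z_p)$. Since $p\nmid N_\alpha$, its image lies in the $\mathrm{Sp}_6(\mathbb Z_p)$-double coset of $\mathsf d(p)$ or $\mathsf d(p^2)$. Theorem B bounds the coefficient by $\lesssim L^{-3}$. The diagonal terms form a proportion $\lesssim L^{-3}$ of all terms. Therefore
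$$\|\Psi\|_2^2\lesssim L^{-3}+L^{O(1)}B^{-\delta_0},$$
and the same bound holds for the derivatives of $\Psi$ of order at most two.

Finally, $(t/L)^2=o(N_\alpha)$. So an element of $\Delta_\alpha$ that brings two points of the horocycle defining $\nu_{t/L}$ within bounded distance has lower left entry zero. The unit neighbourhood of this horocycle therefore has bounded multiplicity. The quotient has volume $\lesssim N_\alpha$, so Sobolev's inequality gives
$$|\nu_{t/L}(\Psi)|^2\lesssim\frac{N_\alpha L^2}{\ell}\big(L^{-3}+L^{O(1)}B^{-\delta_0}\big)\lesssim D^{-2},$$
once $\eta$ is small in terms of $\delta_0$. By (A.2), $I(\alpha)\lesssim1/D$. Together with §A.1 and the bound for exceptional $\alpha$, this proves Proposition 3.8. ∎
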